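\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{result}{Result}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newcommand{\gf}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Short Proofs for Qu's Quadratic Pseudo-Planar Functions over $\gf_{2^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pseudo-planar functions play the role of planar functions in characteristic two. Qu characterized the pseudo-planar members of a general quadratic family by a determinant, and derived five explicit families by analysing its zeros. In this paper the criterion is proved in full from one trace identity. The five families are then settled without the criterion, by a single lemma on the product $L(x)L(y)$ of two values of a linearized polynomial. Each family needs only three or four coefficients and a few lines of checking. One of the families requires a hypothesis missing from its original statement, and its exact range of validity is determined. The same lemma gives the known pseudo-planar monomials and identifies the corresponding presemifields.
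\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $q=2^m$ and $n=tm$, where $m\geq 1$ and $t\geq 2$, and write $K=\gf_{2^n}$. Planar functions in the classical sense exist only in odd characteristic. Zhou \cite{Zhou} found the following substitute for them over $K$, which again produces projective planes and relative difference sets. The name is due to Abdukhalikov \cite{Abd}.

\begin{Def}
A function $F:K\to K$ is \emph{pseudo-planar} if $x\mapsto F(x+y)+F(x)+xy$ is a bijection of $K$ for every $y\in K^*$.
\end{Def}

Monomial examples were found by Schmidt and Zhou \cite{SchmidtZhou} and by Scherr and Zieve \cite{ScherrZieve}, and binomial ones by Hu et al.\ \cite{Hu}. The main theorem of Qu \cite[Theorem III.1]{Qu} concerns a general quadratic family containing all of these. It says that a member of the family is pseudo-planar exactly when a certain $t\times t$ matrix $M_b$ is nonsingular for every $b\in K^*$. From it he derived five explicit families.

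\begin{result}[as stated in {\cite[Section IV]{Qu}}]\label{res}
The following functions are pseudo-planar.
\begin{enumerate}
\item $F_1=cx^{2(q+1)}+c^qx^{2(q^2+1)}$, where $t=3$ and $c\in K$.
\item $F_2=x^{2(q+1)}+x^{q^2+1}+x^{q^2+q}+x^{2(q^2+1)}$, where $t=3$, if and only if $m\not\equiv 1\pmod 3$.
\item $F_3=x^{q+1}+\alpha x^{q^2+q}+x^{q^2+1}$, where $t=3$ and $\alpha^3+\alpha^2+1=0$.
\item $F_4=x^{q+1}+x^{q^2+1}+x^{q^3+q}+x^{q^3+1}$, where $t=4$.
\item $F_5=x^{q^2+q}+x^{q^3+q^2}+x^{q^3+q}$, where $t=4$.
\end{enumerate}
\end{result}

Item 3) needs a correction. We show in Theorem \ref{th3} that it is true when $3\mid m$ and false for every other $m$.

Most of the work in \cite{Qu} lies in passing from the criterion to Result \ref{res}. The equation $\det M_b=0$ is converted, by symmetric functions and elimination, into a relation among the coefficients of the minimal polynomial of $b$. This relation is then refuted case by case, which for $F_4$ takes several pages. Later, Bartoli and Timpanella \cite{BT} and Li, Li, Qu and Li \cite{LLQL} treated related families by algebraic geometry. The method of \cite{LLQL} starts from Qu's criterion and factors $\det M_b$ into conjugate linear forms. The classes studied there contain $F_1$ and $F_3$, but not $F_2$, $F_4$ or $F_5$.

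We simplify both parts of Qu's argument. For the criterion we keep his idea of trace duality, but take the trace of $bF(x)$ \emph{before} forming differences. The whole family then collapses to $t-1$ terms, and neither character sums nor the expansions of the derivative and its dual are needed.

The larger saving is in Result \ref{res}, where we dispense with $M_b$ altogether. For each family we give a linearized polynomial that turns the multiplication attached to $F$ into that of the field, or into that of Knuth's binary presemifield \cite{Knuth}. The absence of zero divisors can then be read off. The computation behind this step, the polarization of $\sum_{i<j}a_ia_jx_ix_j$, appears in coordinates over $\gf_2$ in Zhou's study of equivalent relative difference sets \cite[Section 2]{Zhou}. It is an instance of the correspondence between commutative presemifields and pseudo-planar functions \cite[Theorem 9]{Abd}. The argument by odd degree in Lemma \ref{key} goes back to Knuth \cite{Knuth}. Our contribution is to combine these ideas into one test and to find the polynomials that pass it.

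Section II fixes notation and Section III proves the criterion. Section IV, which is independent of Section III, treats the explicit families. Section V discusses equivalence and Section VI concludes. The proofs use only elementary facts about finite fields.

\section{Preliminaries}

Let $\tr:K\to\gf_2$ and $\Tr:K\to\gf_q$ be the trace maps. Recall that $\tr(z^2)=\tr(z)$ and that the pairing $(x,z)\mapsto\tr(xz)$ is nondegenerate. For $x,y\in K$ we write $x_i=x^{q^i}$ and $y_i=y^{q^i}$, with indices modulo $t$. A nonzero polynomial $\sum_{i=0}^{t-1}a_ix^{q^i}$ has degree less than $|K|$, so it does not vanish on all of $K$.

A function is \emph{quadratic} if it is a sum of terms $cx^{2^i+2^j}$. Its \emph{polarization} $F(x+y)+F(x)+F(y)$ is additive in each variable, and is unaffected by linearized terms $cx^{2^i}$. For quadratic $F$ put
\[
x*y=xy+F(x+y)+F(x)+F(y).
\]
The map $x\mapsto x*y$ is additive, and differs by a constant from the map in the definition of pseudo-planarity. Hence the following are equivalent:
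\begin{itemize}
\item $F$ is pseudo-planar;
\item $K*y=K$ for all $y\neq0$;
\item $x*y\neq0$ for all $x,y\neq0$.
\end{itemize}

\section{The General Family of Quadratic Pseudo-Planar Functions}

\begin{Th}[Qu]\label{gen}
Let
\[
F(x)=\sum_{j=1}^{t-1}\ \sum_{i=0}^{(t-j)m-1}c_{j,i}\,x^{2^i(q^j+1)}\in K[x].
\]
For $b\in K$ put $A_0=b$ and
\[
A_j=\sum_{i=0}^{(t-j)m-1}(c_{j,i}b)^{2^{n-i}}+\sum_{i=0}^{jm-1}(c_{t-j,i}b)^{2^{jm-i}}\qquad(1\le j\le t-1),
\]
and let $M_b=\bigl(A_{s-r}^{q^r}\bigr)_{0\le r,s<t}$, with subscripts modulo $t$. Then $F$ is pseudo-planar if and only if $\det M_b\neq0$ for all $b\in K^*$. Moreover, $A_j=A_{t-j}^{q^j}$ for $1\le j\le t-1$.
\end{Th}

\begin{proof}
Let $u_j$ be the first sum in $A_j$. Then $A_j=u_j+u_{t-j}^{q^j}$, which gives the last assertion. Since $\tr$ is invariant under squaring, $\tr(bF(x))=\tr\bigl(\sum_j u_jxx_j\bigr)$. Polarizing, we get
\[
\tr\bigl(b(x*y)\bigr)=\tr\Bigl(bxy+\sum_{j=1}^{t-1}\bigl(u_jxy_j+u_{t-j}x_{t-j}y\bigr)\Bigr)=\tr\bigl(x\Lambda_b(y)\bigr),
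\qquad \Lambda_b(y)=\sum_{j=0}^{t-1}A_jy_j,
\]
where in the second step $u_{t-j}x_{t-j}y$ is raised to the power $q^j$. Thus $b$ is orthogonal to the $\gf_2$-subspace $K*y$ exactly when $\Lambda_b(y)=0$. A subspace equals $K$ exactly when no $b\ne0$ is orthogonal to it. So $F$ is pseudo-planar if and only if $\Lambda_b$ is injective for all $b\neq0$.

Finally, $M_b$ is similar to the matrix $C$ of $\Lambda_b$ in an $\gf_q$-basis $(\beta_k)$ of $K$. Indeed, for $V=(\beta_k^{q^r})_{r,k}$, both $M_bV$ and $VC$ have $(r,k)$ entry $\Lambda_b(\beta_k)^{q^r}$. The matrix $V$ is invertible, since a relation among its rows would give a nonzero polynomial $\sum_{r<t} a_rx^{q^r}$ vanishing on $K$.
\end{proof}

The last paragraph is the standard similarity for Dickson matrices (see \cite{WuLiu}), included to keep the proof self-contained.

\section{The Explicit Families}

For $a=(a_0,\dots,a_{t-1})\in K^t\setminus\{0\}$ define the $\gf_q$-linear maps
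\[
L(x)=\sum_i a_ix_i,\qquad \widetilde L(x)=\sum_i a_i^2x_i .
\]
Note that $\widetilde L(x^2)=L(x)^2$.

\begin{Lemma}\label{key}
Let $G$ be a quadratic function such that
\begin{equation}\label{test}
\widetilde L(G(x))=\sum_{i<j}a_ia_jx_ix_j\qquad\text{for all }x\in K.
\end{equation}
Let $T:K\to\gf_q$ be $\gf_q$-linear, with $T=0$ if $t$ is even, and let $F(x)=G(x)+(xT(x))^2$ up to linearized terms.
\begin{enumerate}
\item[(a)] If $L$ is injective, then $F$ is pseudo-planar.
\item[(b)] If $L(y)=T(y)=0$ for some $y\neq0$, then $F$ is not pseudo-planar.
\end{enumerate}
\end{Lemma}

\begin{proof}
In $L(x)L(y)=\sum_{i,j}a_ia_jx_iy_j$, the terms with $i=j$ add up to $\widetilde L(xy)$, and the others add up to the polarization of \eqref{test}. The polarization of $(xT(x))^2$ is $(xT(y)+yT(x))^2$. Hence
\begin{equation}\label{iso}
\widetilde L(x*y)=L(x)L(y)+\bigl(L(x)T(y)+L(y)T(x)\bigr)^2 .
\end{equation}

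(a) If $T=0$, then \eqref{iso} shows at once that $x*y\ne0$ for $x,y\neq0$. Otherwise $t$ is odd. Suppose that $x*y=0$ with $x,y\neq0$, and put $z=L(x)/L(y)\neq0$. Dividing \eqref{iso} by $L(y)^2$ gives
\[
z=\bigl(zT(y)+T(x)\bigr)^2 .
\]
So $z$ has degree at most $2$ over $\gf_q$, and $z\in\gf_q$ because $t$ is odd. Then $L(x)=L(zy)$, whence $x=zy$ and $T(x)=zT(y)$. The displayed equation now gives $z=0$, a contradiction.

(b) By \eqref{iso}, $\widetilde L$ vanishes on $K*y$. Hence $K*y\neq K$.
\end{proof}

In the applications below, $G=F$ and $T=0$ unless stated otherwise.

\subsection{Case 1: Extension Degree $t=3$}

Put $p_i=x_{i+1}x_{i+2}$. Then $p_i^q=p_{i+1}$, and the right side of \eqref{test} is $\sum_i a_{i+1}a_{i+2}\,p_i$. Let $\alpha\in\gf_8\subseteq K$ be any root of $X^3+X^2+1$. The three roots are $\alpha,\alpha^2,\alpha^4$, and
\[
\alpha^6=\alpha^{-1}=\alpha^2+\alpha .
\]

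\begin{Th}
The function $F_1=cx^{2(q+1)}+c^qx^{2(q^2+1)}$ is pseudo-planar for every $c\in K$.
\end{Th}

\begin{proof}
Write $c=\zeta^{2q}$. Then $F_1=(x\Tr(\zeta x))^2+\zeta^2x^4$. Apply Lemma \ref{key}(a) with $a=(1,0,0)$, $G=0$ and $T(x)=\Tr(\zeta x)$.
\end{proof}

\begin{Th}
The function $F_2=x^{2(q+1)}+x^{q^2+1}+x^{q^2+q}+x^{2(q^2+1)}$ is pseudo-planar if and only if $m\not\equiv1\pmod 3$.
\end{Th}

\begin{proof}
We have $F_2=G+(x\Tr(x))^2+x^4$ with $G=p_0+p_1$. Take $T=\Tr$ and $a=(\alpha,\alpha^2,\alpha^4)$. To obtain \eqref{test} we need $a_i^2+a_{i-1}^2=a_{i+1}a_{i+2}$. For $i=0$ this is $\alpha^2+\alpha=\alpha^6$, and the other two cases follow by squaring.

If $m\equiv1\pmod3$, then $L(x)=\Tr(\alpha x)$. The two linear forms $L$ and $T$ on a $3$-dimensional space have a common nonzero root, so Lemma \ref{key}(b) applies.

Let $m\not\equiv1\pmod 3$. Since $L(x)^{q^k}=\sum_i a_{i+k(m-1)}x_i$, the equation $L(x)=0$ implies that the matrix $H=(a_{i+j})_{i,j}$ annihilates $(x_0,x_1,x_2)^\top$. The coefficients of $X^3+X^2+1$ give $\sum a_i^2=1$ and $\sum a_ia_{i+1}=0$, that is, $H^2=I$. Hence $x=0$, and Lemma \ref{key}(a) applies.
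\end{proof}

\begin{Th}\label{th3}
The function $F_3=x^{q+1}+\alpha x^{q^2+q}+x^{q^2+1}$ is pseudo-planar if and only if $3\mid m$.
\end{Th}

\begin{proof}
Here $F_3=\alpha p_0+p_1+p_2$. Let $3\mid m$, so that $\alpha\in\gf_q$, and take $a=(\alpha^3,1,1)$. Then
\[
\widetilde L(F_3)=\alpha^7p_0+(\alpha^6+\alpha+1)(p_1+p_2)=p_0+\alpha^3(p_1+p_2),
\]
which is \eqref{test}. Any root of $L(x)=\alpha^2x+\Tr(x)$ lies in $\gf_q$, where $L(x)=\alpha^3x$. So $L$ is injective.

Let $3\nmid m$. Then $\Tr(\alpha)=\Tr(\alpha^2)=1$, so $x=1+\alpha^{-1}=1+\alpha+\alpha^2$ has trace $1$. For this nonzero $x$,
\[
x*1=x+(1+\alpha)(x_1+x_2)=\alpha x+(1+\alpha)\Tr(x)=0. \qedhere
\]
\end{proof}

The hypothesis $3\mid m$ is absent from \cite[Corollary IV.5]{Qu}. The argument sketched there uses it tacitly when $\alpha^2$ is taken outside $\Tr$.

The lemma also gives the theorem of Scherr and Zieve.

\begin{Prop}[\cite{ScherrZieve}]
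Let $m$ be even, and let $c\in K^*$ be a $(q-1)$-th power but not a $3(q-1)$-th power. Then $cx^{q^2+q}$ is pseudo-planar.
\end{Prop}

\begin{proof}
As $3\mid q-1$, we can write $c=g^3$. By hypothesis, $\varepsilon=g^{q^2+q+1}=c^{(q^2+q+1)/3}\in\gf_q$ has order $3$. Take $a=(\varepsilon g^{-1},g^{-q},g^{-q^2})$. Then $a_i^3c^{q^i}=1=a_0a_1a_2$, so $a_i^2c^{q^i}=a_{i+1}a_{i+2}$, which gives \eqref{test}. If $L(gx)=(\varepsilon+1)x+\Tr(x)$ is zero, then $x\in\gf_q$ and hence $\varepsilon x=0$. So $L$ is injective.
\end{proof}

\subsection{Case 2: Extension Degree $t=4$}

Put $s_i=x_ix_{i+1}$ and $d=x_0x_2+x_1x_3$, so that $s_i^q=s_{i+1}$ and $d^q=d$.

\begin{Th}
The function $F_4=x^{q+1}+x^{q^2+1}+x^{q^3+q}+x^{q^3+1}$ is pseudo-planar.
\end{Th}

\begin{proof}
Take $a=(\omega,1,\omega^2,1)$, where $\omega\in\gf_{q^2}$ and $\omega^2+\omega=1$. Since $F_4=s_0+s_3+d$,
\[
\widetilde L(F_4)=\sum_i(a_i^2+a_{i+1}^2)s_i+d\sum_i a_i^2 .
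\]
This gives \eqref{test}, because $a_i^2+a_{i+1}^2=a_ia_{i+1}$ and $\sum a_i^2=1=a_0a_2=a_1a_3$. As $L(x)+L(x)^{q^2}=x+x^{q^2}$, any root of $L$ lies in $\gf_{q^2}$, where $L(x)=x$. So $L$ is injective.
\end{proof}

\begin{Th}
The function $F_5=x^{q^2+q}+x^{q^3+q^2}+x^{q^3+q}$ is pseudo-planar.
\end{Th}

\begin{proof}
Take $a=(0,1,1,1)$. Then $L(x)=\widetilde L(x)=x+\Tr(x)$, which is its own inverse. The right side of \eqref{test} is $s_1+s_2+x_1x_3=F_5$. So is the left side, because $\Tr(s_1)=\Tr(s_2)$ and $\Tr(x_1x_3)=2d=0$.
\end{proof}

\subsection{Case 3: Extension Degree $t=2$}

\begin{Prop}[{\cite[Theorem IV.12]{Qu}}]
For $c\in K$, the function $cx^{q+1}$ is pseudo-planar if and only if $\Tr_{\gf_q/\gf_2}(c^{q+1})=0$.
\end{Prop}

\begin{proof}
We may assume $c\neq0$. Choose $z\in K^*$ with $z^2+z=c^{q+1}$. The trace condition says that $z\in\gf_q$. Take $a=(c^q,z)$. Then $a_0^2c+a_1^2c^q=c^qz=a_0a_1$, which gives \eqref{test}. The map $L(x)=c^qx+zx^q$ has a nonzero root exactly when $z^{q+1}=c^{q+1}$. This means $z^q=z+1$, that is, $z\notin\gf_q$. Both directions now follow from Lemma \ref{key}.
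\end{proof}

\section{Equivalence of the Explicit Families}

If $L$ is bijective, then so is $\widetilde L$, and \eqref{iso} is an explicit isotopism. For $F_3$ (with $3\mid m$), $F_4$, $F_5$ and the pseudo-planar monomials above, it reads
\[
\widetilde L(x*y)=L(x)L(y).
\]
So these presemifields are isotopic to the field. For $F_4$ and $F_5$, this fact is obtained in \cite[Section V]{Qu} by a separate verification of associativity.

For $F_1$, and for $F_2$ with $m\not\equiv1\pmod3$, identity \eqref{iso} is an isotopism onto Knuth's presemifield \cite{Knuth} with product
\[
XY+\bigl(Xf(Y)+Yf(X)\bigr)^2,\qquad f=T\circ L^{-1}.
\]
For $f\neq0$ this is a member of Kantor's family \cite{Kantor}. In \cite[Section V]{Qu} these two families are said to give fields, by the classification of three-dimensional division algebras over $\gf_q$. That argument does not apply as it stands when $m>1$ and $T\neq0$, because $*$ is then not $\gf_q$-bilinear: for $\lambda\in\gf_q$,
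\[
(\lambda x)*y+\lambda(x*y)=(\lambda^2+\lambda)\bigl(xT(y)+yT(x)\bigr)^2 .
\]

\section{Conclusion}

Qu's criterion follows from polarizing $\tr(bF(x))$. His five explicit families, with the necessary hypothesis $3\mid m$ added to the third, follow from identity \eqref{iso} and the five vectors
\[
(1,0,0),\quad(\alpha,\alpha^2,\alpha^4),\quad(\alpha^3,1,1),\quad(\omega,1,\omega^2,1),\quad(0,1,1,1).
\]
Lemma \ref{key} produces only isotopes of fields and of Knuth's presemifields. It therefore does not address Qu's question of whether the family of Theorem \ref{gen} contains a function giving a new semifield.

\end{document}
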